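# A short proof of the homogenization of soft inclusions, for holes of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Yoo proved a homogenization theorem for semilinear non-divergence equations in a periodically perforated domain, with an oblique derivative condition on the holes. They assumed that the holes are small. We give a short proof that uses only textbook linear elliptic theory and the definition of a viscosity solution. Test functions are composed with harmonic coordinates. This makes the effective matrix an average of Gram matrices, and a single barrier gives uniform convergence up to the boundary. The proof needs neither small holes nor any a priori assumption on the solutions.

## 1. The theorem

### Setting

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. Fix $0<\rho<\frac12$ and put
$$T=\bigcup_{k\in\mathbb Z^n}B_\rho(k),\qquad Y=\mathbb R^n\setminus T,\qquad T_\varepsilon=\varepsilon T,\qquad \Omega_\varepsilon=\Omega\setminus\overline{T_\varepsilon}.$$
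The set $Y$ is closed and has connected interior. Its unit normal $\nu$ points into the holes. "Periodic" means $\mathbb Z^n$-periodic. Repeated indices are summed, and $M:N=M_{ij}N_{ij}$. Write
$$A=a_{ij}(y)D_{ij},\quad B=b_i(y)D_i,\qquad A_\varepsilon=a_{ij}(x/\varepsilon)D_{ij},\quad B_\varepsilon=b_i(x/\varepsilon)D_i .$$
For $\varphi\in C^2(\overline\Omega)$ we consider
$$
\begin{cases}
A_\varepsilon u_\varepsilon+h(u_\varepsilon,x,x/\varepsilon)=0&\text{in }\Omega_\varepsilon,\\
B_\varepsilon u_\varepsilon=0&\text{on }\Omega\cap\partial T_\varepsilon,\\
u_\varepsilon=\varphi&\text{on }\partial\Omega\setminus\overline{T_\varepsilon}.
\end{cases}\tag{$P_\varepsilon$}
$$
We make three assumptions, with $0<\alpha<1$.

* **(H1)** The coefficients $a\in C^\alpha(Y)$ and $b\in C^{1,\alpha}(\partial Y)$ are periodic, $a$ is symmetric, $a\ge\lambda I$ and $b\cdot\nu\ge\mu$, where $\lambda,\mu>0$.
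* **(H2)** The function $h(r,x,y)$ is continuous on $\mathbb R\times\overline\Omega\times Y$, periodic in $y$ and nonincreasing in $r$.
* **(H3)** (Compatibility.) For $k=1,\dots,n$ there is a periodic $v^k\in C^{2,\alpha}(Y)$ with $Av^k=0$ in $Y$ and $Bv^k=-b_k$ on $\partial Y$.

A *viscosity solution* of $(P_\varepsilon)$ is a function $u_\varepsilon\in C(\overline{\Omega_\varepsilon})$ that takes the Dirichlet values and has the following property. If $\phi$ is $C^2$ and $u_\varepsilon-\phi$ has a local maximum, relative to $\overline{\Omega_\varepsilon}$, at a point $x\in\Omega$, then
$$A_\varepsilon\phi(x)+h(u_\varepsilon(x),x,x/\varepsilon)\ge0,\qquad\text{or}\qquad x\in\partial T_\varepsilon\ \text{ and }\ B_\varepsilon\phi(x)\le0. \tag{1}$$
At local minima the same holds with both inequalities reversed.

**Theorem.** *Assume (H1)–(H3). There are a constant positive definite matrix $\bar a$ and a continuous function $\bar h(r,x)$, nonincreasing in $r$, with the following properties. The uniformly elliptic problem*
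$$\bar Lu:=\bar a:D^2u+\bar h(u,x)=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega \tag{2}$$
*has a unique viscosity solution $u\in C(\overline\Omega)$. Any viscosity solutions $u_\varepsilon$ of $(P_\varepsilon)$ satisfy*
$$\max_{\overline{\Omega_\varepsilon}}|u_\varepsilon-u|\to0\qquad\text{as }\varepsilon\to0.$$

### Previous results

For divergence-form equations with the conormal condition on the holes, homogenization is classical and is proved by energy methods [CS, JKO]. Non-divergence problems with reflection or oblique conditions on a fixed outer boundary are treated, for example, in [DO, CK].

For $(P_\varepsilon)$, the best result I know, and the only proof, is that of Lee and Yoo [LY, Theorem 1.2.3]. They take $h=c(r,x,y)-f(x,y)$. Their "Conditions I" imply (H1) and (H2), and their compatibility condition gives (H3). They obtain the convergence under two further hypotheses:

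* the radius $\rho$ is at most a small constant;
* the $u_\varepsilon$ are uniformly bounded, and their upper and lower relaxed limits agree on $\partial\Omega$.

They then remove the second hypothesis, still for small holes, by separate barrier constructions [LY, Corollary 1.2.4].

Their proof solves two penalized cell problems using Perron's method and the Krylov–Safonov Harnack inequality. To prove ellipticity, it estimates the first corrector uniformly in $\rho$ and builds a piecewise radial subsolution, which is where smallness is needed. It concludes with relaxed limits and viscosity comparison principles for both $(P_\varepsilon)$ and (2).

### What is new

The proof below uses none of these steps. It rests on one linear cell problem and on the chain rule for the map $X(y)=y+v(y)$.

1. Ellipticity follows from the fact that $\xi\cdot X$ is not constant for $\xi\neq0$. This holds for every radius.
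2. Every function of $X$ satisfies the oblique condition exactly. This gives one global barrier, which yields boundedness, the boundary values and convergence together.

The resulting theorem contains that of [LY], with the same effective equation (Remark 1). It drops both extra hypotheses, as well as the Hölder continuity of $c$ and $f$ in $y$.

The underlying ideas are classical in other settings. Harmonic coordinates and the Gram form of the effective matrix come from the homogenization of diffusions [F, BLP, K]. Composition with these coordinates is used in numerical homogenization [AB, OZ]. The barrier is a global version of Evans's perturbed test function [E].

### Textbook facts used

Besides the strong maximum principle and Hopf's lemma [GT, §3.2], we use the following. None of them involves $\varepsilon$.

* **(F1) Schauder estimate.** Under (H1), every periodic $w\in C^{2,\alpha}(Y)$ satisfies
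$$\|w\|_{C^{2,\alpha}}\le C\big(\|w\|_{C^0}+\|Aw\|_{C^\alpha}+\|Bw\|_{C^{1,\alpha}}\big).$$
Here $C$ depends only on $Y,\alpha,\lambda,\mu$ and the norms of $a,b$. This is [GT, Theorem 6.30], whose proof is local and so applies to a period cell.
* **(F2) Neumann problem.** On a smooth compact connected Riemannian manifold with boundary, the problem $\Delta w=F$, $\partial_\nu w=G$ with smooth data has a smooth solution if $\int F=\int_\partial G$ [T, Chapter 5, §7].
* **(F3) Method of continuity.** Let $\mathcal T_t=(1-t)\mathcal T_0+t\mathcal T_1$ be bounded operators between Banach spaces, with $\|w\|\le C\|\mathcal T_tw\|$ for all $t\in[0,1]$. If $\mathcal T_0$ is onto, so is $\mathcal T_1$ [GT, Theorem 5.2].
* **(F4) Poisson's equation.** Let $\bar A=\bar a:D^2$ with $\bar a$ constant and positive definite, and fix $p\in(n,\infty)$. The problem $\bar Au=g$ in $\Omega$, $u=\varphi$ on $\partial\Omega$ has a unique solution in $W^{2,p}(\Omega)$, and $\|u\|_{W^{2,p}}\le C(\|g\|_{L^p}+\|\varphi\|_{W^{2,p}})$. For smooth data, $u$ extends to a $C^2$ function on $\mathbb R^n$. The weak maximum principle holds for $W^{2,p}$ functions on open subsets of $\Omega$. See [GT, Theorems 6.14, 9.1, 9.15 and Lemmas 6.37, 9.17].
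* **(F5) Schaefer's theorem.** A continuous compact self-map $\mathcal S$ of a Banach space has a fixed point if the solutions of $u=t\mathcal Su$, $0\le t\le1$, form a bounded set [GT, Theorem 11.3].

## 2. The cell average

In this section all functions are periodic, so they live on the compact connected manifold $Y/\mathbb Z^n$. For $w\in C^2(Y)$,
$$Aw\ge0\text{ in }Y\ \text{ and }\ Bw\le0\text{ on }\partial Y\quad\Longrightarrow\quad w\text{ is constant}. \tag{3}$$
Indeed, a nonconstant $w$ with $Aw\geq 0$ attains its maximum only on $\partial Y$. At such a point Hopf's lemma gives $Dw=s\nu$ with $s>0$, so $Bw>0$.

**Lemma 1.** *For $F\in C^\alpha(Y)$ and $G\in C^{1,\alpha}(\partial Y)$ there is exactly one constant $m$ such that*
$$Aw+F=m\ \text{ in }Y,\qquad Bw=G\ \text{ on }\partial Y \tag{4}$$
*has a solution $w\in C^{2,\alpha}(Y)$.*

*Proof.* Put $A^t=(1-t)\Delta+tA$ and $B^t=(1-t)\partial_\nu+tB$. These satisfy (H1) uniformly for $t\in[0,1]$. Define
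$$\mathcal T_t:\Big\{w\in C^{2,\alpha}:\textstyle\int_{Y/\mathbb Z^n} w=0\Big\}\times\mathbb R\to C^\alpha(Y)\times C^{1,\alpha}(\partial Y),\qquad \mathcal T_t(w,m)=(m-A^tw,\ B^tw).$$
Each $\mathcal T_t$ is injective, by (3) applied to $w$ or $-w$ according to the sign of $m$.

We claim that $\|(w,m)\|\le C\|\mathcal T_t(w,m)\|$ uniformly in $t$. Otherwise there are unit vectors $(w_j,m_j)$ with $\mathcal T_{t_j}(w_j,m_j)\to0$. Along a subsequence, $t_j\to t$ and $(w_j,m_j)$ converges in $C^2\times\mathbb R$ to an element of $\ker\mathcal T_t=\{0\}$. Then (F1) gives $w_j\to0$ in $C^{2,\alpha}$, a contradiction.

By (F2), the range of $\mathcal T_0$ contains all smooth pairs, since $m$ can be chosen to meet the integral condition. Every pair $(F,G)$ is a uniform limit of smooth pairs that are bounded in $C^\alpha\times C^{1,\alpha}$. Hence $\mathcal T_0$ is onto, by the claim and the Arzelà–Ascoli theorem. By (F3), so is $\mathcal T_1$. ∎

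Write $\langle F\rangle$ for the constant $m$ in (4) when $G=0$. It is linear in $F$, and $\langle1\rangle=1$. Taking $F=0$ and $G=1$, we also fix a function $z$ and a constant $\kappa$ with
$$Az=\kappa,\qquad Bz=1 .$$

**Lemma 2.** *The average $\langle\cdot\rangle$ extends to a bounded linear functional on continuous periodic functions, and:*

(a) *if $F\ge0$ and $F\not\equiv0$, then $\langle F\rangle>0$;*

(b) *if $\langle F\rangle<0$, there is a periodic $w\in C^2(Y)$ with $Aw+F<0$ on $Y$ and $Bw>0$ on $\partial Y$.*

*Proof.* Suppose that $F\in C^\alpha$, $F\ge0$ and $\langle F\rangle\le0$. The solution of (4) with $G=0$ has $Aw\le0$, so it is constant by (3). Thus $F\equiv\langle F\rangle\le0$, and so $F\equiv0$. This proves (a) for Hölder functions.

It follows that $|\langle F\rangle|\le\max|F|$, so $\langle\cdot\rangle$ extends by density to a positive functional. A continuous $F$ as in (a) lies above a nonzero smooth nonnegative function, so (a) holds in general.

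For (b), choose $F'\in C^\alpha$ with $F'\ge F$ and $\langle F'\rangle<0$. Solve $Aw'+F'=\langle F'\rangle$, $Bw'=0$, and take $w=w'+\eta z$ with $\eta>0$ small. ∎

## 3. The effective operator

Let $v=(v^1,\dots,v^n)$ be given by (H3), and put
$$X(y)=y+v(y),\qquad S_{kl}(y)=a_{ij}(y)\,D_iX^k(y)\,D_jX^l(y).$$
Then $AX^k=0$ and $BX^k=0$, and the matrix $S$ is continuous and periodic. The maps $X_\varepsilon(x)=\varepsilon X(x/\varepsilon)$ satisfy $|X_\varepsilon(x)-x|\le C\varepsilon$. For every $\psi\in C^2(\mathbb R^n)$, the chain rule gives the exact identities
$$A_\varepsilon(\psi\circ X_\varepsilon)=S(x/\varepsilon):D^2\psi(X_\varepsilon),\qquad B_\varepsilon(\psi\circ X_\varepsilon)=0. \tag{5}$$

Define
$$\bar a=\langle S\rangle,\qquad \bar h(r,x)=\langle h(r,x,\cdot)\rangle .$$
By (H2) and Lemma 2, $\bar h$ is continuous and nonincreasing in $r$.

**The matrix $\bar a$ is positive definite.** Let $\xi\ne0$. The function $\xi\cdot X$ is unbounded, because $v$ is bounded. Since $Y$ is connected, its gradient does not vanish identically. By Lemma 2(a),
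$$\xi\cdot\bar a\,\xi\ \ge\ \lambda\,\big\langle|D(\xi\cdot X)|^2\big\rangle>0 .$$

## 4. The barrier

We first note that, for small $\varepsilon$,
$$u_\varepsilon=\varphi\quad\text{on all of }\partial\Omega\cap\overline{\Omega_\varepsilon}. \tag{6}$$
To see this, let $x\in\partial\Omega$ lie on the boundary of the hole with centre $x_0$. Let $\gamma$ be a unit-speed geodesic of $\partial\Omega$ with $\gamma(0)=x$. The second derivative of $|\gamma-x_0|^2$ at $0$ is at least $2-C_\Omega\varepsilon>0$. So $x$ is a limit of points of $\partial\Omega\setminus\overline{T_\varepsilon}$, and (6) follows by continuity.

Call $\psi\in C^2(\mathbb R^n)$ a *strict supersolution* if $\bar L\psi<0$ on $\overline\Omega$ and $\psi>\varphi$ on $\partial\Omega$.

**Lemma 3.** *If $\psi$ is a strict supersolution, then $\limsup_{\varepsilon\to0}\max_{\overline{\Omega_\varepsilon}}(u_\varepsilon-\psi)\le0$.*

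*Proof.* The function
$$H(x,y)=S(y):D^2\psi(x)+h(\psi(x),x,y)$$
is uniformly continuous on $\overline\Omega\times Y$, and $\langle H(x,\cdot)\rangle=\bar L\psi(x)<0$. For each $x\in\overline\Omega$, Lemma 2(b) gives a periodic $w$ with $Aw+H(x,\cdot)<0$ and $Bw>0$. The same $w$ works at all nearby $x$.

By compactness there are a finite smooth partition of unity $\{\theta_j\}$ on $\overline\Omega$, periodic functions $w_j\in C^2(Y)$ and a number $\eta>0$ such that
$$Aw_j+H(x,\cdot)\le-\eta\quad\text{for }x\in\overline\Omega\cap\operatorname{supp}\theta_j,\qquad Bw_j\ge\eta .$$
Define
$$\psi_\varepsilon(x)=\psi(X_\varepsilon(x))+\varepsilon^2\sum_j\theta_j(x)\,w_j(x/\varepsilon).$$
Then $\psi_\varepsilon=\psi+O(\varepsilon)$ on $\overline{\Omega_\varepsilon}$. Write $y=x/\varepsilon$. By (5) and the continuity of $D^2\psi$ and $h$,
$$A_\varepsilon\psi_\varepsilon+h(\psi_\varepsilon,x,y)=\sum_j\theta_j(x)\big[H(x,y)+Aw_j(y)\big]+o(1)\le-\eta+o(1)$$
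uniformly on $\overline{\Omega_\varepsilon}$. On $\overline\Omega\cap\partial T_\varepsilon$, again by (5),
$$B_\varepsilon\psi_\varepsilon=\varepsilon\sum_j\theta_j(x)\,Bw_j(y)+O(\varepsilon^2)\ge\varepsilon\eta-C\varepsilon^2 .$$
Hence, for small $\varepsilon$,
$$A_\varepsilon\psi_\varepsilon+h(\psi_\varepsilon,x,x/\varepsilon)<0\ \text{ on }\overline{\Omega_\varepsilon},\qquad B_\varepsilon\psi_\varepsilon>0\ \text{ on }\overline\Omega\cap\partial T_\varepsilon, \tag{7}$$
and $\psi_\varepsilon>\varphi$ on $\partial\Omega\cap\overline{\Omega_\varepsilon}$.

Suppose that $u_\varepsilon-\psi_\varepsilon$ has a positive maximum over $\overline{\Omega_\varepsilon}$, attained at $x$. By (6), $x\in\Omega$. By monotonicity, $h(u_\varepsilon(x),x,x/\varepsilon)\le h(\psi_\varepsilon(x),x,x/\varepsilon)$. So (7) contradicts both alternatives in (1). Therefore $u_\varepsilon\le\psi_\varepsilon\le\psi+C\varepsilon$. ∎

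## 5. End of the proof

What remains concerns only the constant-coefficient operator $\bar A=\bar a:D^2$.

**Lemma 4.** *Problem (2) has a solution $u\in W^{2,p}(\Omega)$. Every such solution is a uniform limit on $\overline\Omega$ of strict supersolutions.*

*Proof.* Let $q(x)=(R^2-|x|^2)/(2\operatorname{tr}\bar a)$, with $R$ so large that $q\ge1$ on $\overline\Omega$. Then $\bar Aq=-1$.

*Existence.* For $w\in C(\overline\Omega)$, let $\mathcal Sw$ solve $\bar A(\mathcal Sw)=-\bar h(w,x)$ with boundary values $\varphi$. By (F4) and the compact embedding $W^{2,p}(\Omega)\subset C(\overline\Omega)$, the map $\mathcal S$ is continuous and compact on $C(\overline\Omega)$.

Suppose that $u=t\mathcal Su$ with $0\le t\le1$, and put $K=\max|\varphi|+\max|\bar h(0,\cdot)|$. Then $u\le Kq$ on $\partial\Omega$. On the open set $\{u>Kq\}$ we have $u>0$, so
$$\bar A(u-Kq)=K-t\bar h(u,x)\ge K-t\bar h(0,x)\ge0 .$$
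By the maximum principle this set is empty. Likewise $u\ge-Kq$. By (F5), $\mathcal S$ has a fixed point, which solves (2).

*Approximation.* Let $u\in W^{2,p}(\Omega)$ solve (2). Then $g:=\bar Au=-\bar h(u,x)$ is continuous on $\overline\Omega$. Given $\delta>0$, choose polynomials $g_\delta$ and $\varphi_\delta$ with
$$g-\delta<g_\delta<g,\qquad \varphi<\varphi_\delta<\varphi+\delta\qquad\text{on }\overline\Omega .$$
By (F4) there is $\psi^\delta\in C^2(\mathbb R^n)$ with $\bar A\psi^\delta=g_\delta$ on $\overline\Omega$ and $\psi^\delta=\varphi_\delta$ on $\partial\Omega$. The maximum principle gives $u\le\psi^\delta\le u+\delta q$. Consequently
$$\bar L\psi^\delta=g_\delta+\bar h(\psi^\delta,x)\le g_\delta+\bar h(u,x)=g_\delta-g<0\quad\text{on }\overline\Omega .\qquad ∎$$

**Proof of the Theorem.** Take $u$ and $\psi^\delta$ from Lemma 4. Apply Lemma 3 to $\psi^\delta$ and let $\delta\to0$. This gives
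$$\limsup_{\varepsilon\to0}\ \max_{\overline{\Omega_\varepsilon}}(u_\varepsilon-u)\le0 .$$
The functions $-u_\varepsilon$ and $-u$ solve the same problems with data $-h(-r,x,y)$ and $-\varphi$, which satisfy the same hypotheses. So the same bound holds for $u-u_\varepsilon$. This proves uniform convergence.

To see that $u$ is a viscosity solution of (2), let $\phi\in C^2$ and let $u-\phi$ have a strict local maximum at $x\in\Omega$. Then $\psi^\delta-\phi$ has local maxima at points $x_\delta\to x$, and there $\bar A\phi(x_\delta)\ge g_\delta(x_\delta)$. In the limit, $\bar A\phi(x)+\bar h(u(x),x)\ge0$. Minima are treated in the same way.

Finally, let $\tilde u\in C(\overline\Omega)$ be any viscosity solution of (2). Since $\psi^\delta$ is a strict supersolution and $\bar h$ is nonincreasing, $\tilde u-\psi^\delta$ has no positive maximum. Hence $\tilde u\le u$, and by symmetry $\tilde u=u$. ∎

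## 6. Remarks

These remarks are not needed for the proof. The first three check that the statement matches [LY] under each reading of its conventions.

**1. The effective equation is that of [LY].** Assume, as [LY] do, that $h$ is Hölder continuous in $y$. Their effective operator at $(M,r,x)$ is the constant $\ell$ in the limit of their penalized problem (5.1.3):
$$Aw+a_{ij}\big(M_{ij}+2M_{ik}D_jv^k\big)+h(r,x,\cdot)=\ell,\qquad Bw+b\cdot Mv=-\ell .$$
Put $\tilde w=w-\frac12\,v\cdot Mv+\ell z$. Using $Av=0$ and $Bv=-b$, we get
$$A\tilde w+S:M+h(r,x,\cdot)=(1+\kappa)\ell,\qquad B\tilde w=0 .$$
Hence $\bar a:M+\bar h(r,x)=(1+\kappa)\ell$. Also $\kappa>0$, by (3) applied to $-z$. So the two operators differ by a positive constant factor.

**2. It suffices to assume (H3) in the viscosity sense.** Let $v^k$ be a continuous periodic viscosity solution of the problem in (H3). Lemma 1 gives $w\in C^{2,\alpha}$ with $Aw=m$ and $Bw=-b_k$. If $m<0$, then for small $\eta>0$ the function $\phi=w+\eta z$ satisfies $A\phi<0$ and $B\phi>-b_k$. This is impossible at a maximum point of $v^k-\phi$. The case $m>0$ is symmetric. So $m=0$, and $w$ satisfies (H3).

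**3. The Dirichlet condition may be imposed in the relaxed viscosity sense.** A continuous solution then satisfies it pointwise. Suppose that $u_\varepsilon(x_0)>\varphi(x_0)$ at some $x_0\in\partial\Omega\setminus\overline{T_\varepsilon}$. Take an exterior ball $B_s(x_1)$ that touches $\overline\Omega$ only at $x_0$, and put $\beta=s^{-k}-|x-x_1|^{-k}$. For large $k$ we have $A_\varepsilon\beta\le-c<0$ on $\overline{\Omega_\varepsilon}$.

As $N\to\infty$, the maximum points of $u_\varepsilon-N\beta$ tend to $x_0$. They eventually avoid the holes and satisfy $u_\varepsilon>\varphi$. The relaxed definition then forces $NA_\varepsilon\beta+h(u_\varepsilon,x,x/\varepsilon)\ge0$ at these points, which fails for large $N$. The case $u_\varepsilon(x_0)<\varphi(x_0)$ is symmetric.

**4. Other holes.** The shape of the holes was used only in (6). The proof applies to any smooth closed periodic set $Y$ with connected interior, provided the Dirichlet condition is imposed on $\partial\Omega\cap\overline{\Omega_\varepsilon}$. Connectedness is the reason for the assumption $n\ge2$, which is implicit in [LY]. For $n=1$ and $h=0$, a solution may take an arbitrary constant value between any two consecutive holes.
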